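\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Rc}{\check{R}}
\newcommand{\wh}{\widehat}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ge}{G^{\rm e}}
\newcommand{\Gl}{G^{\rm l}}
\newcommand{\Gr}{G^{\rm r}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\lc}{lc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{Exact left-passage probability at every vertex of a percolation strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikhlef and Ponsaing computed the probability that the infinite hull of critical bond percolation on a strip of odd width $L$ passes through a boundary edge, and left open the same problem in the bulk. We solve this problem. For every width, every vertex and arbitrary spectral parameters, the left-passage probability is given by a sum over $L$ signs of one fully factorised term. Inserting a Pfaffian expression into this sum gives the joint law of the side on which the hull passes and of the number of loops around the vertex. At any fixed distance from the boundary, the result has a bilinear expansion in symplectic characters, and for the homogeneous model it equals the boundary probability times a rational function of $L$.
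\end{abstract}

\section{Introduction}

Critical percolation in the plane can be studied both through its scaling limit and through the integrable structure of the lattice model. A basic observable in the first approach is the probability that a hull passes to the left of a given point. Schramm computed it for Schramm--Loewner evolution (SLE)~\cite{Schramm01}, and his formula applies to the triangular lattice by Smirnov's theorem~\cite{Smirnov01}. For bond percolation on the square lattice, convergence to SLE$_6$ and convergence of the rescaled occupation measure of the hull are the subject of the recent preprints~\cite{OAI26a,OAI26b}. These are limit theorems, and we shall not use them.

The second approach gives exact results at finite size. On a strip with reflecting boundaries, the ground state of the transfer matrix is a polynomial solution of the quantum Knizhnik--Zamolodchikov ($q$KZ) equation~\cite{dGP07,DF05,DFZJ07}. From this, Ikhlef and Ponsaing~\cite{IP12} obtained the left-passage probability at a vertex next to the boundary as a ratio of symplectic characters, and deduced that it decays like $L^{-1/3}$ with the width $L$. Zhou~\cite{Zhou26} has recently returned to the boundary problem in connection with the half-plane one-arm probability. For a general position, \cite{IP12} gives symmetries, recursions and numerical data, and poses the problem of finding explicit expressions. To our knowledge, this problem has remained open.

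Several neighbouring results should be mentioned. The transverse current on a strip with open boundaries was computed in~\cite{dGNP10}. The Bethe ansatz gives multiple integrals for the spin correlations of the semi-infinite XXZ chain~\cite{KKMNST08}, and finite sums for the infinite chain at the percolation point~\cite{KMST05}. On a cylinder, Mitra and Nienhuis conjectured the exact law of the number of loops around a point~\cite{MN04}.

In this paper we find the left-passage probability at every vertex of the strip, together with the law of the number of loops around that vertex. As in~\cite{DF05,IP12}, the proof is by polynomial interpolation. The recursions of~\cite{IP12} fall one condition short at the centre of the strip, and we obtain the missing condition by treating odd and even widths together. The main new ingredient is a solution of these relations which is symmetric only within the two groups of variables on either side of the vertex. It is a sum over signs of a product of two-body factors, a shape familiar from the solution of form-factor recursions~\cite{BK02}.

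Section~\ref{sec:perco} defines the model and states the results, and Section~\ref{sec:qKZ} collects the properties of the ground state. In Section~\ref{sec:P} we prove the formula for the left-passage probability and deduce the passage probabilities of all edges. Section~\ref{sec:nest} adds the loops around the vertex. Section~\ref{sec:fixed} treats a fixed distance from the boundary, and Section~\ref{sec:end} describes what remains open.

\section{Percolation hulls on a strip}
\label{sec:perco}

\subsection{Strip geometry}

We use the model of~\cite{IP12}. Throughout,
\[
q:=e^{2i\pi/3}\,,\qquad [x]:=x-1/x\,,\qquad p(x):=\frac{[q/x]}{[qx]}\,.
\]
The strip consists of $L$ infinite columns of square tiles. Each tile carries two non-crossing arcs joining the midpoints of its sides. The rows are grouped into double rows, and at both ends of a double row a boundary arc joins its two rows. The tiles are independent. In column $a$ of a double row, the lower tile joins bottom to right and left to top with probability $p(w/z_a)$, and the upper tile joins bottom to left and right to top with probability $p(wz_a)$.

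At the \emph{homogeneous point} $z_1=\dots=z_L=1$, $w^2=-q$, these probabilities equal $1/2$. The arcs then form the hulls of critical bond percolation on the square lattice, with a free boundary on the left and, for odd $L$, a wired boundary on the right. The vertices of the tiles are alternately primal and dual sites. All probabilities below are rational functions of the parameters, and our formulae are identities between rational functions.

A \emph{section} is a horizontal line between two double rows. Its edges are numbered $1,\dots,L$ and its vertices $1/2,\dots,L+1/2$. We mark the vertex $j+1/2$, where $0\leq j\leq L$, set $k:=L-j$, and let $m$ be the number of closed loops surrounding this vertex. For odd $L$ there is one infinite hull $\gamma$, and $P_{j+1/2}$ denotes the probability that it passes to the left of the marked vertex. The boundary probability of~\cite{IP12} is $P_b=P_{3/2}$.

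Finally, we set $u_a:=z_a^2+z_a^{-2}$ and write the relevant symplectic character as a polynomial in these variables:
\begin{equation}\label{eq:Z}
Z_L(u_1,\dots,u_L):=\frac{\det\big([z_a^{2\mu_l}]/[z_a^2]\big)_{a,l=1}^L}{\prod_{a<b}(u_a-u_b)}\,,
\qquad \mu_l:=\left\lfloor\frac{L-l}{2}\right\rfloor+L-l+1\,.
\end{equation}
This is $\chi_L(z_1^2,\dots,z_L^2)$ in the notation of~\cite{IP12}. For instance, $Z_0=Z_1=Z_2=1$, $Z_3=u_1+u_2+u_3$ and $Z_4=3+\sum_{a<b}u_au_b$.

\subsection{Statement of results}

The marked vertex splits the columns into a left group $\{1,\dots,j\}$ and a right group $\{j+1,\dots,L\}$. We write $a\sim b$ when $a$ and $b$ are in the same group, and set $q_a:=q$ on the left and $q_a:=q^{-1}$ on the right. Define
\begin{equation}\label{eq:g}
g_{ab}=g_{ba}:=
\begin{cases}
\displaystyle\left(1+\frac{x_a}{x_b}+\frac{x_b}{x_a}\right)\frac{q_ax_ax_b-q_a^{-1}}{x_ax_b-1} & \text{if } a\sim b\,,\\[3mm]
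\displaystyle\frac{x_a}{q_ax_b}+\frac{q_ax_b}{x_a}-2 & \text{otherwise.}
\end{cases}
\end{equation}
For a function $f$ of the variables $\xi_a:=x_a/q_a$, let
\begin{equation}\label{eq:S}
\Sc_{j,k}(f):=\sum_{x_1=z_1^{\pm2}}\cdots\sum_{x_L=z_L^{\pm2}}
f\ \prod_{a=1}^L\frac{1}{[x_a]}\ \prod_{a<b}g_{ab}\,,
\qquad\text{and}\qquad \Xi:=\xi_1\cdots\xi_L\,.
\end{equation}

\begin{itemize}
\item For every odd $L$ and every $0\leq j\leq L$ (Theorem~\ref{thm:main}),
\begin{equation}\label{eq:main}
P_{j+1/2}=\frac{1}{q-q^{-1}}\left(q-\frac{\Sc_{j,k}(\Xi)}{Z_L^2}\right).
\end{equation}
At the homogeneous point the sum becomes a single multiple residue (Proposition~\ref{prop:hom}). Formula~\eqref{eq:main} also gives the edge probabilities $X_j$, $\wh X_j$ and $Y_j$ asked for in~\cite{IP12} (Proposition~\ref{prop:edges}).

\item Let $\tau=-q\kappa-(q\kappa)^{-1}$, with $\kappa\neq0$ arbitrary. With the explicit functions $F$ of Definition~\ref{defn:F} and their specialisations $F^+$ in~\eqref{eq:Fpm}, we have (Theorem~\ref{thm:nest})
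\begin{align*}
\Eb\left(\tau^m\right)&=\Sc_{j,k}(F)/Z_L^2 &&\text{for even } L\,,\\
\Eb\left(\tau^m\,(q^{-1}\id_{\rm left}+q\kappa\,\id_{\rm right})\right)&=\Sc_{j,k}(\Xi F^+)/Z_L^2 &&\text{for odd } L\,.
\end{align*}
This determines the joint law of $m$ and of the side on which $\gamma$ passes.

\item For fixed $j\geq1$, the polynomial $Z_L^2P_{j+1/2}$ is a combination of $2^{j-1}$ products of two symplectic characters, with coefficients independent of $L$ (Theorem~\ref{thm:char}). The case $j=1$ is the formula of~\cite{IP12}. At the homogeneous point (Propositions~\ref{prop:rat} and~\ref{prop:lim}),
\[
P_{j+1/2}=R_j(L)\,P_b\ \mathop{\sim}_{L\to\infty}\ \rho_j\,C\,L^{-1/3}\,,
\]
where $R_j$ is a rational function, $\rho_j$ is a positive rational number, and $C$ is the boundary amplitude of~\cite{IP12}.
\end{itemize}

\section{The $q$KZ approach}
\label{sec:qKZ}

\subsection{Link patterns and the transfer matrix}

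The arcs below a section connect its $L$ edges according to a link pattern, that is, a non-crossing pairing of $L$ sites, with one site joined to infinity if $L$ is odd. The Temperley--Lieb generators $e_i$ act on link patterns with weight $1$ per closed loop, and $\varphi_i$ inserts a small link at the sites $i,i+1$. We set
\[
\Rc_i(x):=p(x)\,\id+(1-p(x))\,e_i\,,\qquad\text{so that}\qquad \Rc_i(x)\Rc_i(1/x)=\id\,,\quad \Rc_i(q)=e_i\,.
\]
The transfer matrix $t_L$ adds one double row. For generic parameters, its fixed space is one-dimensional.

\subsection{The dominant eigenvector and its normalisation}

We use the notation
\[
d_L:=\left\lfloor\frac{L-1}{2}\right\rfloor,\qquad
A_{ab}:=u_a^2+u_au_b+u_b^2-3\,,\qquad
D_{ab}:=\prod_{c\neq a,b}(u_a+u_b+u_c)\,.
\]
The specialisation $z_b=qz_a$ parametrises the irreducible conic $A_{ab}=0$. Whenever a relation lowers the width, the smaller system is understood to carry the remaining variables.

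The next proposition is known. It goes back to~\cite{DF05}, where the degree was assumed. The required polynomial solution is constructed in~\cite{DFZJ07} (see also~\cite{dGP07}), and we use the normalisation of~\cite[Section~3]{IP12}.

\begin{prop}\label{prop:known}
The fixed space of $t_L$ is spanned by a vector $\Psi_L(z)=\sum_\alpha\psi_\alpha(z)\,\alpha$, independent of $w$, with the following properties.
\begin{enumerate}
\item[(i)] Each $\psi_\alpha$ is a Laurent polynomial in $z_1^2,\dots,z_L^2$, in which all exponents of each $z_a^2$ lie between $-d_L$ and $d_L$. Moreover, $\sum_\alpha\psi_\alpha=Z_L$.
\item[(ii)] $\Rc_i(z_i/z_{i+1})\Psi_L(\dots,z_i,z_{i+1},\dots)=\Psi_L(\dots,z_{i+1},z_i,\dots)$, and $\Psi_L$ is invariant under $z_1\to1/z_1$ and under $z_L\to1/z_L$.
\item[(iii)] At $z_{i+1}=qz_i$, we have $\Psi_L=D_{i,i+1}\,\varphi_i\Psi_{L-2}$.
\end{enumerate}
\end{prop}

Since $Z_L$ is symmetric, (i) and (iii) give
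\begin{equation}\label{eq:Zrec}
Z_L=D_{ab}\,Z_{L-2}\qquad\text{on } A_{ab}=0\,.
\end{equation}
By~\eqref{eq:Z}, the coefficient of $u_a^{d_L}$ in $Z_L$ is $Z_{L-1}$.

The link pattern below a section has law $\Psi_L(z)/Z_L$. Reflection in the section exchanges the two rows of a double row as well as the two tiles, so it amounts to inverting every $z_a$. The pattern above the section therefore has law $\Psi_L(1/z)/Z_L$, and it is independent of the pattern below.

\subsection{Removing a column}

Let $\iota$ add a site at the right end of a link pattern of size $L-1$. The new site is unpaired if $L$ is odd, and is joined to the previously unpaired site if $L$ is even. For even $L$, the following reduction already appears in~\cite{DF05,DFZJ07}.

\begin{lm}\label{lm:column}
The coefficient of $z_L^{2d_L}$ in $\Psi_L$, and also that of $z_L^{-2d_L}$, is $\iota\Psi_{L-1}$. The mirror statement holds for $z_1$.
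\end{lm}

\begin{proof}
As $z_L\to\infty$, we have $p(w/z_L)\to-q^2$ and $p(wz_L)\to-q$. Consider the last two tiles of a double row together with the boundary arc. One of their four configurations joins the top to the bottom and the two left ends to each other. Its weight tends to $q^3=1$. The other three all produce the opposite connectivity, and their total weight tends to $0$. Hence $t_L$ tends to the operator $t'$ which acts as $t_{L-1}$ on the first $L-1$ sites.

For positive tile weights, $t'$ is stochastic. A double row whose upper tiles create the links $(1,2),(3,4),\dots$ sends all link patterns of size $L$ to the same one. So the fixed space of $t'$ is one-dimensional for positive weights, and hence generically. It contains $\iota\Psi_{L-1}$, and it also contains the coefficient of $z_L^{2d_L}$ in $\Psi_L$. Both vectors have sum of components $Z_{L-1}$, so they are equal. The coefficient of $z_L^{-2d_L}$ is the same by Proposition~\ref{prop:known}(ii).

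In the first column, the configuration joining top to bottom has weight $(1-p(w/z_1))(1-p(wz_1))$, which tends to $1$ as $z_1\to\infty$. The rest of the argument is unchanged.
\end{proof}

\section{Left-passage probabilities}
\label{sec:P}

\subsection{Definitions}

Gluing an upper pattern $\beta$ to a lower pattern $\alpha$ determines $m$ and, for odd $L$, the side on which $\gamma$ passes. Each of $\tau^m$, $\tau^m\id_{\rm left}$ and $\tau^m\id_{\rm right}$ thus defines a bilinear form $O(\beta,\alpha)$ on link patterns.

\begin{defn}
For even $L$, let $\Ge_{j,k}:=Z_L^2\,\Eb(\tau^m)$, with $\Ge_{0,0}=1$. For odd $L$, let
\[
\Gl_{j,k}:=Z_L^2\,\Eb(\tau^m\id_{\rm left})\,,\qquad \Gr_{j,k}:=Z_L^2\,\Eb(\tau^m\id_{\rm right})\,.
\]
We write $G$ for any of the three, so that $G=O(\Psi_L(1/z),\Psi_L(z))$ for the corresponding form $O$.
\end{defn}

\subsubsection*{Example: $L=3$}

The hull passes to the left of $5/2$ exactly when both patterns link the sites $2$ and $3$. In that case $m=1$, and otherwise $m=0$. The component of this pattern is $(q/z_2)^2+(z_2/q)^2-u_1$, see~\cite{IP12}. Multiplying it by its image under $z\to1/z$ gives
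\begin{equation}\label{eq:L3}
\Gl_{2,1}=\tau A_{12}\,,\qquad \Gr_{2,1}=Z_3^2-A_{12}\,.
\end{equation}

\subsection{Symmetries}

\begin{prop}\label{prop:sym}
$G$ is a polynomial in $u_1,\dots,u_L$, of degree at most $2d_L$ in each variable, and symmetric within each group.
\end{prop}

\begin{proof}
For $i\neq j$, the marked vertex can be moved vertically past the diagram of $e_i$. Hence $O(e_i\beta,\alpha)=O(\beta,e_i\alpha)$. Exchanging $z_i$ and $z_{i+1}$ turns $G$ into
\[
O\big(\Rc_i(z_{i+1}/z_i)\Psi_L(1/z),\ \Rc_i(z_i/z_{i+1})\Psi_L(z)\big)=G\,.
\]
Every non-empty group contains $1$ or $L$, so $G$ is also invariant under each inversion $z_a\to1/z_a$. The claim now follows from Proposition~\ref{prop:known}(i).
\end{proof}

\subsection{Recursions}

\begin{prop}\label{prop:rec}
Let $a\sim b$ be distinct. On $A_{ab}=0$ we have $G=D_{ab}^2\,G'$, where $G'$ is the same quantity with the columns $a$ and $b$ removed.
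\end{prop}

\begin{proof}
We follow the argument of~\cite{IP12}. By symmetry, we may take $(a,b)=(i,i+1)$ with $i\neq j$, and $z_{i+1}=qz_i$. Then $\Psi_L(z)=D_{ab}\,\varphi_i\Psi_{L-2}(z)$. Since $\Rc_i(q)=e_i$, parts (ii) and (iii) of Proposition~\ref{prop:known} also give $e_i\Psi_L(1/z)=D_{ab}\,\varphi_i\Psi_{L-2}(1/z)$. It remains to use
\[
O(\beta,\varphi_i\alpha)=O(\beta,e_i\varphi_i\alpha)=O(e_i\beta,\varphi_i\alpha)
\qquad\text{and}\qquad O(\varphi_i\beta,\varphi_i\alpha)=O(\beta,\alpha)\,.\qedhere
\]
\end{proof}

Let $\lc_a$ extract the coefficient of $u_a^{2d_L}$. Note that $2d_L=L-1$ for odd $L$, and $2d_L=L-2$ for even $L$.

\begin{prop}\label{prop:lc}
For $a$ in the left group and $b$ in the right group,
\begin{align*}
\lc_a\Gl_{j,k}&=\Ge_{j-1,k}\,, & \lc_a\Gr_{j,k}&=0\,, & \lc_a\Ge_{j,k}&=\Gl_{j-1,k}+\tau\,\Gr_{j-1,k}\,,\\
\lc_b\Gl_{j,k}&=0\,, & \lc_b\Gr_{j,k}&=\Ge_{j,k-1}\,, & \lc_b\Ge_{j,k}&=\tau\,\Gl_{j,k-1}+\Gr_{j,k-1}\,.
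\end{align*}
\end{prop}

\begin{proof}
By symmetry we may take $b=L$. Lemma~\ref{lm:column} gives $\lc_LG=O(\iota\Psi_{L-1}(1/z),\iota\Psi_{L-1}(z))$. For odd $L$, the site $L$ is unpaired in both patterns, so $\gamma$ passes to the right and the closed loops are those of the smaller system. For even $L$, the site $L$ closes the open path of the smaller system into a loop. This loop surrounds the marked vertex exactly when the open path passed to its left. The case $a=1$ is the mirror image.
\end{proof}

The next lemma shows that these relations determine all the $G$'s from $\Ge_{0,0}=1$.

\begin{lm}\label{lm:unique}
Let $L\geq1$, and let $f$ be a polynomial of degree at most $2d_L$ in each $u_a$. Suppose that $\lc_af=0$ for all $a$, and that $f$ vanishes on $A_{ab}=0$ for all distinct $a\sim b$. Then $f=0$.
\end{lm}

\begin{proof}
Take $a$ in a group with at least $\lceil L/2\rceil=d_L+1$ elements. As a polynomial in $u_a$, $f$ has degree less than $2d_L$. It vanishes at the roots of the $A_{ab}$ with $b\sim a$, $b\neq a$, and generically there are at least $2d_L$ distinct such roots.
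\end{proof}

\subsection{Exact solution}

\subsubsection{Inhomogeneous system}

For $a\leq j<b$ we have $g_{ab}=(\xi_b-q\xi_a)^2/(q\xi_a\xi_b)$. We call $f$ \emph{admissible} if it is symmetric within each group and $f\prod_{a\leq j<b}(\xi_b-q\xi_a)$ is a Laurent polynomial. The indices of $\Sc$ are dropped from now on.

\begin{lm}\label{lm:S}
Let $f$ be admissible.
\begin{enumerate}
\item[(i)] $\Sc(f)$ is a polynomial in $u_1,\dots,u_L$, symmetric within each group.
\item[(ii)] Let $a\sim b$ be distinct, and suppose that at $\xi_a\xi_b=1$ the function $f$ reduces to a function $f'$ of the other variables. Then $\Sc(f)=D_{ab}^2\,\Sc(f')$ on $A_{ab}=0$.
\item[(iii)] Suppose that $f$ has finite limits $f_0$ and $f_\infty$ as $\xi_a\to0$ and $\xi_a\to\infty$. Then, up to lower powers of $u_a$,
\begin{align*}
\Sc(f)&=u_a^{L-2}\,\big(\Sc(\Xi^{-1}f_\infty)-\Sc(\Xi f_0)\big)\,,\\
\Sc(\Xi f)&=u_a^{L-1}\,q_a^{-1}\,\Sc(f_\infty)\,,\\
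-\Sc(\Xi^{-1}f)&=u_a^{L-1}\,q_a\,\Sc(f_0)\,,
\end{align*}
where $\Sc$ and $\Xi$ on the right refer to the system without column $a$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Since $u_a-u_b=(x_a-x_b)(x_ax_b-1)/(x_ax_b)$, the summand of~\eqref{eq:S} has the form
\[
\frac{h(x)}{\prod_a[x_a]\ \prod_{a<b,\,a\sim b}(u_a-u_b)}\,,
\]
where $h$ is a Laurent polynomial, antisymmetric within each group. As $[x^n]/[x]$ is a polynomial in $x+1/x$, the sum of $h/\prod_a[x_a]$ over all signs is a polynomial in the $u_a$. It is antisymmetric within each group, and so divisible by the remaining denominator.

(ii) Put $\omega:=q_a$. A generic point of $A_{ab}=0$ can be written as
\[
u_a=\omega s+(\omega s)^{-1}\,,\qquad u_b=\omega/s+s/\omega\,,\qquad\text{with}\quad u_a+u_b=-(s+1/s)\,.
\]
Three of the four choices of $(x_a,x_b)$ give $g_{ab}=0$: two have $x_a/x_b=\omega^{\pm2}$, and one has $x_ax_b=\omega^{-2}$. The remaining choice is $(x_a,x_b)=(\omega s,\omega/s)$. For it, $\xi_a\xi_b=1$ and
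\[
g_{ab}=-(1+s^2+s^{-2})=[x_a][x_b]\,.
\]
For any other column $c$, definition~\eqref{eq:g} and $\omega^3=1$ give
\[
g_{ac}=(s+1/s-u_c)\,\frac{s-\omega x_c}{\omega sx_c-1}\quad\text{if } c\sim a\,,
\qquad\qquad g_{ac}=\frac{(s-x_c)^2}{sx_c}\quad\text{otherwise,}
\]
and $g_{bc}$ is obtained by $s\to1/s$. In both cases $g_{ac}\,g_{bc}=(s+1/s-u_c)^2=(u_a+u_b+u_c)^2$.

(iii) Let $X:=z_a^2\to\infty$. In both cases of~\eqref{eq:g}, we have $g_{ab}\sim X/\xi_b$ if $x_a=X$, and $g_{ab}\sim X\xi_b$ if $x_a=1/X$. Therefore
\[
\frac{1}{[x_a]}\prod_{b\neq a}g_{ab}\ \sim\
\begin{cases}
X^{L-2}\prod_{b\neq a}\xi_b^{-1} & \text{if } x_a=X\,,\\[1mm]
-X^{L-2}\prod_{b\neq a}\xi_b & \text{if } x_a=1/X\,.
\end{cases}
\]
The three formulae follow, since $\xi_a=x_a/q_a$ and $u_a\sim X$.
\end{proof}

We now specify the functions to be inserted into $\Sc$. Their arguments are displayed as $F(\xi\,|\,\eta)$, with $\xi=(\xi_1,\dots,\xi_j)$ and $\eta=(\eta_1,\dots,\eta_k):=(\xi_{j+1},\dots,\xi_L)$.

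\begin{defn}\label{defn:family}
Let $\kappa\neq0$. A \emph{$\kappa$-family} consists of one function $F(\xi\,|\,\eta)$ for each $(j,k)$ with $j+k$ even, equal to $1$ for $j=k=0$, such that:
\begin{enumerate}
\item[(F1)] $F\prod_{a,b}(\eta_b-q\xi_a)$ is a polynomial, symmetric within each group, of degree at most $k$ in each $\xi_a$ and at most $j$ in each $\eta_b$;
\item[(F2)] $F(s,1/s,\xi\,|\,\eta)=F(\xi\,|\,\eta)=F(\xi\,|\,\eta,s,1/s)$;
\item[(F3)] $F(0,\xi\,|\,\eta)=\kappa\,F(\xi\,|\,\eta,0)$ and $F(\xi\,|\,\eta,\infty)=\kappa\,F(\infty,\xi\,|\,\eta)$.
\end{enumerate}
For odd $j+k$ we then set
\begin{equation}\label{eq:Fpm}
F^+(\xi\,|\,\eta):=F(0,\xi\,|\,\eta)\,,\qquad F^-(\xi\,|\,\eta):=F(\infty,\xi\,|\,\eta)\,.
\end{equation}
\end{defn}

By (F1), $F$ is regular when any variables of one group are $0$ or $\infty$, provided that the other group is generic. So (F3) makes sense, and (F2) extends to the pair $(0,\infty)$.

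\begin{prop}\label{prop:master}
For any $\kappa$-family, with $\tau=-q\kappa-(q\kappa)^{-1}$,
\begin{equation}\label{eq:master}
\Sc(F)=\Ge\,,\qquad
\Sc(\Xi F^+)=q^{-1}\Gl+q\kappa\,\Gr\,,\qquad
-\Sc(\Xi^{-1}F^-)=q\,\Gl+(q\kappa)^{-1}\Gr\,.
\end{equation}
The first identity holds for even $L$, and the other two for odd $L$.
\end{prop}

\begin{proof}
We use induction on $L$, the case $L=0$ being trivial. The functions $F$, $\Xi F^+$ and $\Xi^{-1}F^-$ are admissible and have the cancellation property (F2). By Lemma~\ref{lm:S}(i)--(ii), Proposition~\ref{prop:rec} and the induction hypothesis, the two sides of each identity are polynomials which agree on $A_{ab}=0$ for all distinct $a\sim b$. By Lemma~\ref{lm:unique}, it suffices to check the degree and the leading coefficient in each variable.

\emph{Odd $L$.} By (F3), the extra argument in~\eqref{eq:Fpm} may be placed in either group. Hence $F^\pm$ have finite limits when any one variable tends to $0$ or $\infty$, and (F2) gives
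\[
F^+|_{\xi_a=\infty}=F\,,\qquad F^+|_{\eta_b=\infty}=\kappa F\,,\qquad
F^-|_{\xi_a=0}=F\,,\qquad F^-|_{\eta_b=0}=\kappa^{-1}F\,.
\]
By Lemma~\ref{lm:S}(iii), both sums have degree at most $L-1=2d_L$. By the same lemma and the induction hypothesis, the leading coefficient of $\Sc(\Xi F^+)$ is $q^{-1}\Ge$ in a left variable and $q\kappa\,\Ge$ in a right variable. Those of $-\Sc(\Xi^{-1}F^-)$ are $q\,\Ge$ and $(q\kappa)^{-1}\Ge$. These agree with Proposition~\ref{prop:lc}.

\emph{Even $L$.} By Lemma~\ref{lm:S}(iii), $\Sc(F)$ has degree at most $L-2=2d_L$. Its leading coefficient in a left variable is
\[
\Sc(\Xi^{-1}F^-)-\Sc(\Xi F^+)=-(q+q^{-1})\,\Gl-\big(q\kappa+(q\kappa)^{-1}\big)\Gr=\Gl+\tau\,\Gr\,.
\]
By (F3), its leading coefficient in a right variable is
\[
\kappa\,\Sc(\Xi^{-1}F^-)-\kappa^{-1}\Sc(\Xi F^+)=\tau\,\Gl+\Gr\,.
\]
Both agree with Proposition~\ref{prop:lc}.
\end{proof}

\begin{thm}\label{thm:main}
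For every odd $L$ and every $0\leq j\leq L$,
\[
q^{-1}P_{j+1/2}+q\,(1-P_{j+1/2})
=\frac{q^{L-2j}}{Z_L^2}\sum_{x_1=z_1^{\pm2}}\cdots\sum_{x_L=z_L^{\pm2}}\ \prod_{a=1}^L\frac{1}{1-x_a^{-2}}\ \prod_{a<b}g_{ab}\,.
\]
Equivalently, \eqref{eq:main} holds.
\end{thm}

\begin{proof}
The constant $F=1$ is a $\kappa$-family for $\kappa=1$, and then $\tau=1$. The claim is the second identity in~\eqref{eq:master}.
\end{proof}

\subsubsection{Homogeneous limit}

At the homogeneous point, the characters take the values (see~\cite{IP12})
\begin{equation}\label{eq:Zhom}
Z_{2n}=3^{n(n-1)}\prod_{i=0}^{n-1}\frac{(3i+2)(6i+3)!\,(2i+1)!}{(4i+2)!\,(4i+3)!}\,,\qquad
Z_{2n-1}=3^{(n-1)^2}\prod_{i=0}^{n-1}\frac{(3i+1)(6i)!\,(2i)!}{(4i)!\,(4i+1)!}\,.
\end{equation}

\begin{prop}\label{prop:hom}
Let $n_a\in\{j,k\}$ be the size of the group containing $a$. At the homogeneous point, \eqref{eq:main} holds with
\begin{multline*}
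\Sc_{j,k}(\Xi)=\frac{q^{k-j-jk}}{j!\,k!}\oint\prod_{a=1}^L\frac{dx_a}{2i\pi\,x_a^{L+n_a-3}(x_a-1)^{2n_a}}
\ \prod_{a\leq j<b}(x_a-qx_b)^2\\
\times\prod_{a<b,\ a\sim b}(x_a-x_b)(x_a^3-x_b^3)(1-x_ax_b)(q_ax_ax_b-q_a^{-1})\,,
\end{multline*}
where each $x_a$ runs anticlockwise over a small circle around $1$.
\end{prop}

\begin{proof}
Take generic $z_a$ such that all the $z_a^{\pm2}$ lie inside the circle, and write $v_a:=x_a+1/x_a$ for the integration variables. We claim that
\[
\Sc_{j,k}(\Xi)=\frac{1}{j!\,k!}\oint\prod_{a=1}^L\frac{dx_a}{2i\pi\,x_a\prod_{b\sim a}(v_a-u_b)}
\ \Xi\prod_{a\neq b,\ a\sim b}(v_a-v_b)\ \prod_{a<b}g_{ab}\,.
\]
The last two products together form a Laurent polynomial which vanishes when $v_a=v_b$ for distinct $a\sim b$. The residues that contribute are thus at $x_a=z_{\sigma(a)}^{\pm2}$, where $\sigma$ permutes each group. A simple pole of $1/(x_a(v_a-u_b))$ has residue $1/[x_a]$, so each of the $j!\,k!$ permutations contributes $\Sc_{j,k}(\Xi)$. Now let $z_a\to1$ and substitute~\eqref{eq:g}.
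\end{proof}

\subsection{Passage through an arbitrary edge}

The middle line of a double row meets $L+2$ strands, numbered $0,\dots,L+1$, of which the first and last are boundary arcs. Let $\wh P_{j+1/2}$ be the probability that $\gamma$ passes to the left of the point between strands $j$ and $j+1$, with $\wh P_{-1/2}=0$ and $\wh P_{L+3/2}=1$. Following~\cite{IP12}, let $X_j$, $\wh X_j$ and $Y_j$ be the probabilities that $\gamma$ uses, respectively, the $j$th edge of a section, the $j$th strand on a middle line, and the $j$th vertical edge above a section.

\begin{prop}\label{prop:edges}
We have
\[
\wh P^{(L)}_{j+1/2}(w;z_1,\dots,z_L)=P^{(L+2)}_{j+3/2}(w/q,z_1,\dots,z_L,w)\,,
\]
where the superscript is the width. Hence~\eqref{eq:main} gives explicit expressions for
\[
X_j=(-1)^{j-1}(P_{j+1/2}-P_{j-1/2})\,,\quad
\wh X_j=(-1)^{j}(\wh P_{j+1/2}-\wh P_{j-1/2})\,,\quad
Y_j=(-1)^{j-1}(\wh P_{j-1/2}-P_{j-1/2})\,.
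\]
\end{prop}

\begin{proof}
The lower half of a double row acts as $\Rc_{L+1}(w/z_L)\cdots\Rc_2(w/z_1)\,\varphi_1$. By Proposition~\ref{prop:known}, the vector $\varphi_1\Psi_L(z)$ is proportional to $\Psi_{L+2}(w/q,w,z)$, and the $\Rc$-matrices move $w$ to the last position. The law of the pattern below the middle line is therefore proportional to $\Psi_{L+2}(w/q,z,w)$. By reflection, the law of the pattern above is proportional to
\[
\Psi_{L+2}(w/q,1/z,w)=\Psi_{L+2}(q/w,1/z,1/w)\,.
\]
These are the two laws on a section of width $L+2$ with parameters $(w/q,z,w)$, which proves the first claim.

Every edge has one primal and one dual endpoint, and $\gamma$ keeps the primal sites on its right. The probability of crossing the edge is thus the left-passage probability at the primal endpoint minus that at the dual endpoint. The vertex $j+1/2$ is primal for odd $j$ on a section, and for even $j$ on a middle line.
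\end{proof}

\section{Loops around the marked vertex}
\label{sec:nest}

To obtain the law of $m$, we need a $\kappa$-family for every $\kappa$. We build it from a two-block deformation of Schur's Pfaffian.

\begin{defn}\label{defn:F}
For $j+k$ even, let $M$ be the skew-symmetric matrix with rows and columns labelled by $\xi_1,\dots,\xi_j,\eta_1,\dots,\eta_k$, in this order, and with entries
\[
M_{\xi_a\xi_b}=\frac{\xi_b-\xi_a}{1-\xi_a\xi_b}\,,\qquad
M_{\eta_a\eta_b}=\frac{\eta_a-\eta_b}{1-\eta_a\eta_b}\,,\qquad
M_{\xi_a\eta_b}=\theta+\frac{\lambda\,\eta_b}{\eta_b-q\xi_a}\,.
\]
The coefficient of $\theta$ in $M$ has rank at most two, so $\Pf M$ has degree at most one in $\theta$. Define $U_r$ and $W_r$ by
\[
\Pi_{\lambda,\theta}(\xi\,|\,\eta):=\frac{\Pf M}{\prod_{a<b}M_{\xi_a\xi_b}\prod_{a<b}M_{\eta_a\eta_b}}=\sum_{r\geq0}\lambda^r\,(U_r+\theta\,W_r)\,,
\]
and set
\[
F:=\sum_{r\geq0}c_r\left(U_r+q^r\kappa^{-1}W_r\right),\qquad c_r:=[\kappa]\,[\kappa/q]\cdots[\kappa/q^{r-1}]\,,\quad c_0:=1\,.
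\]
Both sums stop at $r=\min(j,k)$.
\end{defn}

For example, $F=(\kappa\eta_1-\kappa^{-1}q\xi_1)/(\eta_1-q\xi_1)$ when $j=k=1$.

\begin{lm}\label{lm:F}
These functions $F$ form a $\kappa$-family.
\end{lm}

\begin{proof}
Multiplying $\Pf M$ by the denominators of all the entries above the diagonal gives a polynomial of degree at most $j+k-1$ in each variable, antisymmetric within each group. Dividing by the two Vandermonde products shows that $\Pi$ satisfies (F1). As $\xi_1\xi_2\to1$, the ratio $\Pf M/M_{\xi_1\xi_2}$ tends to the Pfaffian without $\xi_1$ and $\xi_2$, while $M_{\xi_1\xi_b}M_{\xi_2\xi_b}\to1$ for $b>2$. The same holds for the last two $\eta$'s, so $\Pi$ satisfies (F2). Both properties pass to $F$ by linearity.

For (F3), add a first variable $\xi_0=0$ and a last variable $\eta_{k+1}=\infty$. The new entries are
\[
M_{0\xi_a}=\xi_a\,,\qquad M_{\eta_b\infty}=1/\eta_b\,,\qquad M_{0\eta_b}=M_{\xi_a\infty}=M_{0\infty}=\theta+\lambda\,.
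\]
Eliminating the two new rows and columns, the enlarged Pfaffian becomes $(\theta+\lambda)\Pf M'$, where
\[
M'_{st}=M_{st}+\frac{M_{0s}M_{t\infty}-M_{0t}M_{s\infty}}{\theta+\lambda}\,.
\]
Explicitly,
\[
M'_{\xi_a\xi_b}=\xi_a\xi_b\,M_{\xi_a\xi_b}\,,\qquad
M'_{\eta_a\eta_b}=\frac{M_{\eta_a\eta_b}}{\eta_a\eta_b}\,,\qquad
M'_{\xi_a\eta_b}=\frac{\xi_a}{\eta_b}\left(\frac{1}{\theta+\lambda}+\frac{q\lambda\,\eta_b}{\eta_b-q\xi_a}\right).
\]
The factor $\prod_a\xi_a/\prod_b\eta_b$ comes out of $\Pf M'$ and cancels the new factors in the denominator of $\Pi$. Thus
\[
\Pi_{\lambda,\theta}(0,\xi\,|\,\eta,\infty)=(\theta+\lambda)\ \Pi_{q\lambda,\,1/(\theta+\lambda)}(\xi\,|\,\eta)\,.
\]
Comparing coefficients, this specialisation sends $U_r$ to $q^rW_r+q^{r-1}U_{r-1}$, with $U_{-1}=0$, and $W_r$ to $q^rU_r$. Since $q^rc_{r+1}+q^{2r}\kappa^{-1}c_r=\kappa\,c_r$, we obtain
\begin{equation}\label{eq:eigen}
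F(0,\xi\,|\,\eta,\infty)=\kappa\,F(\xi\,|\,\eta)\,.
\end{equation}

The proofs of (F1) and (F2) for the left variables remain valid when one right variable has been set to $\infty$ in $M$. So if $\xi_1\to\infty$ in~\eqref{eq:eigen}, the pair $(0,\infty)$ cancels in the left group, and we get the second relation of (F3). Likewise, the proofs for the right variables remain valid when one left variable is $0$, and letting $\eta_k\to0$ gives the first relation.
\end{proof}

\begin{thm}\label{thm:nest}
For all $L$, all $0\leq j\leq L$ and all $\kappa\neq0$, the identities~\eqref{eq:master} hold with $F$ as in Definition~\ref{defn:F}. They determine the law of $m$ for even $L$, and the joint law of $m$ and of the side of $\gamma$ for odd $L$.
\end{thm}

\begin{proof}
The identities follow from Proposition~\ref{prop:master} and Lemma~\ref{lm:F}. For odd $L$, the two linear equations for $\Gl$ and $\Gr$ have determinant $[q/\kappa]$. They can therefore be solved for $\kappa\neq\pm q$, which suffices because $\Gl$ and $\Gr$ are polynomials in $\tau$.
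\end{proof}

For odd $L$ and odd $j$, the value of $\Gl/Z_L^2$ at $\tau=0$ is the one-arm probability that the site $j+1/2$ is connected to the wired boundary.

\section{Fixed distance from the boundary}
\label{sec:fixed}

In this section $j\geq1$ is fixed, and $L\geq j$ is odd.

\subsection{Inhomogeneous system}

For $I\subseteq\{1,\dots,j\}$ of odd cardinality, let
\[
B_I:=Z_{L-|I|}(u\setminus u_I)\ Z_{L+|I|}(u,u_I)\,,
\]
where the variables $u_a$ with $a\in I$ are omitted in the first factor and repeated in the second.

\begin{thm}\label{thm:char}
There are unique $c_I\in\mathbb K:=\mathbb Q(u_1,\dots,u_j)$, independent of $L$, such that
\begin{equation}\label{eq:char}
P_{j+1/2}=\sum_{|I|\ {\rm odd}}c_I\,\frac{B_I}{Z_L^2}\qquad\text{for all odd } L\geq j\,.
\end{equation}
They are determined by the single case $L=2j-1$.
\end{thm}

\begin{proof}
Let $\mathcal V$ be the $\mathbb K$-vector space of sequences $(f_k)$, indexed by the $k\geq0$ for which $L=j+k$ is odd, with the following two properties. First, $f_k$ is a symmetric polynomial in $u_{j+1},\dots,u_L$, of degree at most $L-2$ in each of them. Second, $f_k=D_{ab}^2f_{k-2}$ on $A_{ab}=0$, for $j<a<b$.

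The polynomials $Z_L^2P_{j+1/2}$ have rational coefficients, because the relations which characterise the $G$'s are defined over $\mathbb Q$. They form an element of $\mathcal V$ by Propositions~\ref{prop:sym}--\ref{prop:lc}. Each $B_I$ also belongs to $\mathcal V$, by~\eqref{eq:Zrec} and $d_{L-|I|}+d_{L+|I|}=L-2$.

The first non-zero term $f_k$ of an element of $\mathcal V$ is $\prod_{j<a<b}A_{ab}$ times a symmetric polynomial of degree at most $j-k$ in each of $k$ variables. Such polynomials form a space of dimension $\binom jk$. Hence
\[
\dim\mathcal V\leq\sum_{k\,:\ j+k\ {\rm odd}}\binom jk=2^{j-1}\,.
\]
Moreover, an element with $f_{j-1}=0$ vanishes: its earlier terms vanish by the recursion, and no later term can be the first non-zero one.

It remains to prove that the $2^{j-1}$ sequences $B_I$ are independent. Suppose that they satisfy a linear relation, and choose $I$ maximal for inclusion among the sets with non-zero coefficient. For $a\in I$, let $u_a'$ and $u_a''$ be the two roots $v$ of $v^2+u_av+u_a^2-3$. The three numbers $u_a,u_a',u_a''$ add up to zero, and any two of them lie on the conic $A=0$. Take as right variables $u_a'$ and $u_a''+\varepsilon$ for all $a\in I$, and one further generic variable if the parity requires it.

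If a character has $u_a$ among its arguments, with $a\in I$, removing the pair $(u_a,u_a')$ by~\eqref{eq:Zrec} produces exactly one factor $\varepsilon$. Thus $B_J=O(\varepsilon^{|I|+|I\setminus J|})$ for every $J$. For $J=I$ the order is exactly $|I|$. Indeed, at $\varepsilon=0$ the remaining pairs, namely $(u_a',u_a'')$ in the first character and $(u_a,u_a'')$ in the second, are removed by~\eqref{eq:Zrec} with non-zero factors, and this leaves characters in generic variables. Every other $J$ in the relation has $I\setminus J\neq\emptyset$, which is a contradiction.
\end{proof}

For $j=1$, the case $L=1$ gives $c_{\{1\}}=1$, and we recover the formula for $P_b$ in~\cite{IP12}. For $j=2$, we find
\begin{equation}\label{eq:j2}
P_{5/2}=\frac{(u_1+2u_2)\,B_{\{1\}}-(2u_1+u_2)\,B_{\{2\}}}{(u_1-u_2)\,Z_L^2}\,.
\end{equation}
It suffices to check this for $L=3$. There $B_{\{1\}}=u_1(u_1+2u_2)+u_3(2u_1+u_2)+3$, so the numerator equals $(u_1-u_2)A_{12}$, in agreement with~\eqref{eq:L3}.

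\subsection{Homogeneous limit}

The next result resembles the rationality phenomenon observed by Romik on the cylinder~\cite{Romik14} (see also~\cite{ABC26}).

\begin{prop}\label{prop:rat}
There is a function $R_j\in\mathbb Q(L)$ such that, at the homogeneous point, $P_{j+1/2}=R_j(L)\,P_b$ for all odd $L\geq j$. In particular,
\begin{equation}\label{eq:R2}
P_{5/2}=\frac{L^2+L+3}{(2L-1)(2L+3)}\ P_b\,.
\end{equation}
\end{prop}

\begin{proof}
Write $Z_n^0:=Z_n(2,\dots,2)$. We insert
\[
\frac{[x^\mu]}{[x]}=\sum_{r\geq0}\frac{\mu\prod_{t=1}^r(\mu^2-t^2)}{(2r+1)!}\,(x+1/x-2)^r
\]
into~\eqref{eq:Z}. The Cauchy--Binet and Jacobi--Trudi identities then give the binomial formula of Okounkov and Olshanski~\cite{OO98}, in the form
\begin{equation}\label{eq:binom}
\frac{Z_n(u)}{Z_n^0}=\sum_\nu s_\nu(u_1-2,\dots,u_n-2)\ \det\left(h^{(i)}_{\nu_i-i+l}\right)_{i,l=1}^{\ell(\nu)}\ \prod_{i=1}^{\ell(\nu)}\frac{(2n-2i+1)!}{(2n-2i+1+2\nu_i)!}\,.
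\end{equation}
Here $\nu$ runs over partitions with $\ell(\nu)\leq n$ parts, $s_\nu$ is the Schur function, and
\[
\sum_dh^{(i)}_dy^d=\frac{\prod_{t=1}^{n+\nu_i-i}(1-t^2y)}{\prod_{l=1}^n(1-\mu_l^2y)}\,.
\]
For even $n$, the $\mu_l$ are the positive integers below $3n/2$ which are not multiples of $3$. Their power sums are polynomials in $n$, and hence so are the $h_d^{(i)}$. The coefficient of each $s_\nu$ in~\eqref{eq:binom} is therefore a rational function of even $n\geq\ell(\nu)$.

Now set $u_a=2$ for $a>j$ and $u_a=2+t_a\varepsilon$ for $a\leq j$, with generic rational $t_a$. Each $c_I$ becomes a Laurent series in $\varepsilon$ over $\mathbb Q$, independent of $L$. Each $B_I$ becomes $Z^0_{L-|I|}Z^0_{L+|I|}$ times a power series with coefficients in $\mathbb Q(L)$. By~\eqref{eq:Zhom}, the ratio $Z^0_{L-|I|}Z^0_{L+|I|}/(Z^0_{L-1}Z^0_{L+1})$ belongs to $\mathbb Q(L)$. Since $P_b=Z^0_{L-1}Z^0_{L+1}/(Z^0_L)^2$, the first claim follows by taking the coefficient of $\varepsilon^0$ in~\eqref{eq:char}.

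For even $n$, the coefficient of $s_{(1)}$ in~\eqref{eq:binom} is
\[
\delta_n=\frac{\sum_l\mu_l^2-\sum_{t=1}^nt^2}{2n(2n+1)}=\frac{(5n+4)(n-2)}{24(2n+1)}\,.
\]
Taking $u_1=2+\varepsilon$ and $u_2=2$ in~\eqref{eq:j2} gives $R_2=6(\delta_{L+1}-\delta_{L-1})-1$, which is~\eqref{eq:R2}.
\end{proof}

For $L=3,5,7,9,11$, formula~\eqref{eq:R2} gives $P_{5/2}/P_b=\frac13,\frac{11}{39},\frac{59}{221},\frac{31}{119},\frac{9}{35}$. These agree with the values found by numerical diagonalisation in~\cite[Table~1]{IP12}.

\subsection{Large-$L$ limit}

\begin{prop}\label{prop:lim}
For every fixed $j\geq1$, the limit $\rho_j:=\lim_{L\to\infty}R_j(L)$ is a positive rational number, and at the homogeneous point
\[
P_{j+1/2}\sim\rho_j\,C\,L^{-1/3}\,,\qquad C=\frac{9\times2^{-5/3}\,\Gamma(1/3)\Gamma(5/6)}{\Gamma(1/6)\Gamma(2/3)}\,.
\]
In particular, $\rho_1=1$ and $\rho_2=1/4$.
\end{prop}

\begin{proof}
It is shown in~\cite{IP12} that $P_b\sim CL^{-1/3}$. As $R_j\in\mathbb Q(L)$, it suffices to bound $R_j(L)$ away from $0$ and $\infty$ for $L>j$.

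Let $\mathcal C_i$ be the event that the primal endpoint of the $i$th edge of the section is connected to the wired boundary. Then $X_i\leq\Pb(\mathcal C_i)$ and $P_b=\Pb(\mathcal C_1)$. Let $E$ be the event that the bonds of the $2(j+1)$ tiles adjacent to the edges $1,\dots,j+1$ are all occupied. On $E$, the events $\mathcal C_1,\dots,\mathcal C_j$ coincide. On $E\cap\mathcal C_1$, the cluster of the wired boundary contains or surrounds the marked vertex, so $\gamma$ passes to its left. All these events are increasing, and the Harris inequality gives
\[
4^{-j-1}P_b\leq P_{j+1/2}\leq X_1+\dots+X_j\leq j\,4^{j+1}P_b\,.\qedhere
\]
\end{proof}

\section{Perspectives}
\label{sec:end}

The left-passage probability and the three edge probabilities of~\cite{IP12} are now explicit at every position of a strip of any odd width, and so is the law of the number of loops around a vertex.

Some questions remain. We have not analysed the integral of Proposition~\ref{prop:hom} when $j$ and $L$ grow proportionally. Our formula therefore does not yet give an independent proof of Schramm's formula, or the amplitude of the oscillations observed in~\cite{IP12}. The integrand is that of a Coulomb gas with two species, but its weight is complex. We also have no closed form for the coefficients $c_I$ at general $j$, and we do not know whether the sum in Theorem~\ref{thm:main} reduces to a single determinant. Finally, the argument uses $q^3=1$ throughout, and does not cover the Fortuin--Kasteleyn model with $Q\neq1$.

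\begin{thebibliography}{99}

\bibitem{ABC26} M.~Akyazi-Zavadski, N.~Berestycki and S.~Chhita, \emph{On Romik's rationality conjectures for critical percolation}, arXiv:2611.26570.

\bibitem{BK02} H.~Babujian and M.~Karowski, \emph{Sine-Gordon breather form factors and quantum field equations}, J.~Phys.~A \textbf{35} (2002) 9081.

\bibitem{dGNP10} J.~de Gier, B.~Nienhuis and A.~Ponsaing, \emph{Exact spin quantum Hall current between boundaries of a lattice strip}, Nucl.~Phys.~B \textbf{838} (2010) 371.

\bibitem{dGP07} J.~de Gier and P.~Pyatov, \emph{Factorised solutions of Temperley--Lieb $q$KZ equations on a segment}, arXiv:0710.5362.

\bibitem{DF05} P.~Di Francesco, \emph{Inhomogeneous loop models with open boundaries}, J.~Phys.~A \textbf{38} (2005) 6091--6120, arXiv:math-ph/0504032.

\bibitem{DFZJ07} P.~Di Francesco and P.~Zinn-Justin, \emph{Quantum Knizhnik--Zamolodchikov equation: reflecting boundary conditions and combinatorics}, J.~Stat.~Mech. (2007) P12009, arXiv:0709.3410.

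\bibitem{IP12} Y.~Ikhlef and A.~Ponsaing, \emph{Finite-size left-passage probability in percolation}, J.~Stat.~Phys. \textbf{149} (2012) 10--36, arXiv:1202.5476.

\bibitem{KKMNST08} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, G.~Niccoli, N.~A.~Slavnov and V.~Terras, \emph{Correlation functions of the open XXZ chain II}, arXiv:0803.3305.

\bibitem{KMST05} N.~Kitanine, J.~M.~Maillet, N.~A.~Slavnov and V.~Terras, \emph{Exact results for the $\sigma^z$ two-point function of the XXZ chain at $\Delta=1/2$}, arXiv:hep-th/0506114.

\bibitem{MN04} S.~Mitra and B.~Nienhuis, \emph{Exact conjectured expressions for correlations in the dense O(1) loop model on cylinders}, arXiv:cond-mat/0407578.

\bibitem{OO98} A.~Okounkov and G.~Olshanski, \emph{Shifted Schur functions II. The binomial formula for characters of classical groups and its applications}, Amer.~Math.~Soc.~Transl.~Ser.~2 \textbf{181} (1998) 245--271.

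\bibitem{OAI26a} OpenAI, \emph{Conformal limits of critical square-lattice random-cluster interfaces}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{OAI26b} OpenAI, \emph{Natural occupation measures for critical square-lattice FK interfaces}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Romik14} D.~Romik, \emph{Connectivity patterns in loop percolation I: the rationality phenomenon and constant term identities}, Commun.~Math.~Phys. \textbf{330} (2014) 499--538.

\bibitem{Schramm01} O.~Schramm, \emph{A percolation formula}, Electron.~Commun.~Probab. \textbf{6} (2001) 115--120.

\bibitem{Smirnov01} S.~Smirnov, \emph{Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits}, C.~R.~Acad.~Sci.~Paris S\'er.~I \textbf{333} (2001) 239--244.

\bibitem{Zhou26} W.~Zhou, \emph{An exact strip observable and the half-plane one-arm probability for critical bond percolation on the square lattice}, arXiv:2609.18421.

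\end{thebibliography}

\end{document}
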